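\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\title{Generalized $h$-Vectors without a Global Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

In [St$_1$] Stanley attached a generalized, or toric, $h$-vector to polyhedral complexes. He conjectured that it is nonnegative for Cohen--Macaulay complexes and unimodal for spheres. The intersection cohomology of fans ([BBFK], [BreLu], [Fi]), together with Karu's Hard Lefschetz theorem [Ka], yields nonnegativity when the complex is realized by a fan, and unimodality when that fan is projective. For simplicial spheres unimodality is known by [Ad], [PP], [APP]. Other cases of nonnegativity are treated in [Ch] and [At].

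The conjectures assume no realization, and in general none exists: the conditions that the rays of each cell span a space of the right dimension may contradict each other. For simplicial complexes one just puts the rays in general position. This still works if the cells have triangulations that are shallow in the sense of Bayer [Ba]. But already for an octahedral cell, rays in general position admit no intersection cohomology sheaf (see 3.6).

We show that the cells need not be realized simultaneously. The main theorem, 2.1, has the following consequences.

\medskip
{\it
\noindent{\rm(A)} Let a Cohen--Macaulay complex be obtained by gluing fans along simplicial subfans, in an arbitrary combinatorial way. Then its generalized $h$-vector is nonnegative.

\smallskip
\noindent{\rm(B)} The same holds for every Cohen--Macaulay complex of convex polytopes in which each $d$-dimensional cell either has at most $d+3$ vertices or is an iterated pyramid over a simplicial polytope.
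}
\medskip

\noindent In both cases the $h$-vector also dominates that of every Cohen--Macaulay subcomplex of the same dimension. The pieces in (A) need not be Cohen--Macaulay, and the class (B) contains complexes that no fan realizes (3.5). For spheres of class (B) we prove that the $h$-vector increases up to half the least codimension of a core, in the sense of 3.1. For example, if all cores are cones over 3-polytopes, then at most the last two of the conjectured inequalities are left open.

These results fall short of Stanley's conjectures, neither of which is settled here. The point where the method stops is explained in 3.7.

The idea is to triangulate the complex and to find, inside a generic reduction of the face ring, enough room for the correction terms of the decomposition theorem. Although these terms exist only in a realization, their size is detected by the rank of a map that is defined in any position. Ranks are semicontinuous, so each piece of the complex can be examined in its own realization. Testing a generic rank in special position is a standard device of rigidity theory, cf.\ [Kal]. Our map is modelled on Stanley's description of local $h$-vectors as the image of interior classes [St$_2$]; for fans see also [MW, \S3.1].

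\section*{0. Preliminaries}

Linear forms have degree one. We write $\Hilb M$ for the Hilbert series of a graded real vector space $M$. Inequalities between series are meant coefficientwise.

A {\it cone complex} is a finite meet-semilattice $X$, with least element $o$, in which every interval $\langle\sigma\rangle:=[o,\sigma]$ is isomorphic to the face lattice of a strictly convex polyhedral cone. Its elements are called cones, and $\dim\sigma$ is the rank of $\langle\sigma\rangle$. Thus a $d$-polytope corresponds to a cone of dimension $d+1$. A cone is determined by its set of rays, and two cones with a common upper bound have a join. Subcomplexes are lower order ideals. We put
$$\partial\sigma:=\langle\sigma\rangle\setminus\{\sigma\},\qquad \st\sigma:=\bigcup_{\tau\ge\sigma}\langle\tau\rangle .$$

Stanley's polynomials are defined recursively. Let $g_o=1$ and
$$p_\sigma:=\frac{t^{\dim\sigma}g_\sigma(1/t)}{(1-t)^{\dim\sigma}},\qquad P(Y):=\sum_{\sigma\in Y}p_\sigma .$$
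For $\sigma\ne o$, let $g_\sigma$ be the part of degree $<\frac12\dim\sigma$ of $(1-t)^{\dim\sigma}P(\partial\sigma)$. By [St$_1$] we have $P(\langle\sigma\rangle)=g_\sigma/(1-t)^{\dim\sigma}$, and $g_\sigma$ does not change on passing to a pyramid. If $\dim X=n$, the {\it generalized $h$-vector} is given by
$$h(X)=\sum_k h_k(X)\,t^k:=(1-t)^nP(X).$$

We call $X$ {\it Cohen--Macaulay} if the order complex of $X\setminus\{o\}$ is Cohen--Macaulay over $\R$. This is implied by the same property over any other field. The open intervals of $X$ are spheres. Hence the condition says that $X$ is pure and that, for each $\rho\in X$, the reduced homology of $X_{>\rho}$ is concentrated in degree $n-\dim\rho-1$.

\head{0.1 Lemma:} {\it If $X$ is Cohen--Macaulay of dimension $n$, then so is $\st\sigma$ for every $\sigma\in X$.}

\head{Proof:} The complex $Y:=\st\sigma$ is pure of dimension $n$. Let $\rho\in Y$. If $\rho\ge\sigma$, then $Y_{>\rho}=X_{>\rho}$. Otherwise $\rho\vee\sigma$ lies in $Y_{>\rho}$, and the inequalities $\tau\le\tau\vee\sigma\ge\rho\vee\sigma$ show that $Y_{>\rho}$ is contractible.\eop

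We need the following facts about a genuine fan $\Delta$ in a vector space $V$, with a simplicial refinement $\hat\Delta$. Let $A$ be the polynomial algebra on $V$. Let $\F$ be the sheaf on $\Delta$ whose sections over a subfan are the $\hat\Delta$-piecewise polynomial functions on its support.

\head{0.2 Theorem} ([BBFK], [BreLu], [Ka]; see [Fi, 1.2--1.5]): {\it There is a decomposition into flabby sheaves of graded $A$-modules
$$\F\;\cong\;\E\oplus\bigoplus_{\sigma\ne o}\K_\sigma,\qquad \K_\sigma={}_\sigma\mathcal L\otimes_\R K_\sigma ,$$
with finite-dimensional graded vector spaces $K_\sigma$. The stalk of the simple sheaf ${}_\sigma\mathcal L$ at $\tau$ is nonzero precisely if $\tau\ge\sigma$. The intersection cohomology sheaf $\E$ satisfies $\Hilb\E(\Lambda)=P(\Lambda)$ for every subfan $\Lambda$. For $\sigma\neq o$, the quotient $\E(\partial\sigma)/V^*\E(\partial\sigma)$ has Hilbert series $g_\sigma$.}

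\medskip
The two statements on Hilbert series depend on the Hard Lefschetz theorem.

\section*{1. Triangulations and Small Cones}

\head{1.1 Definition:} {\it Let $\hat X$ be a simplicial complex which is the union of subcomplexes $\hat\sigma$, $\sigma\in X$, with $\hat\sigma\cap\hat\tau=\widehat{\sigma\wedge\tau}$. For a subcomplex $Y\subset X$ put $\hat Y:=\bigcup_{\sigma\in Y}\hat\sigma$.

We call $Y$ {\bf realizable} if $Y$ can be identified with a fan, and $\hat Y$ with a simplicial refinement of it, in such a way that each $\hat\sigma$ is the induced refinement of $\sigma$. We call $\hat X$ a {\bf triangulation} of $X$ if every $\langle\sigma\rangle$ is realizable.}

\medskip
The ambient vector space of a realization may have any dimension. Realizations of different subcomplexes are not required to be compatible.

\head{1.2 Example:} Order the rays of $X$. Inductively, let $\hat\sigma$ be the join of the first ray $v$ of $\sigma$ with the union of the $\hat\tau$, where $\tau$ runs over the faces of $\sigma$ not containing $v$. This is the pulling triangulation. It can be carried out geometrically in every fan. Hence, for this triangulation, every subcomplex isomorphic to a fan is realizable.

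\medskip
Fix a triangulation, and let $S$ be the real polynomial ring on the vertices of $\hat X$. For subcomplexes $Y'\subset Y$, we denote by $R_Y$ the Stanley--Reisner ring of $\hat Y$, regarded as an $S$-module, and put
$$R_{(Y,Y')}:=\ker(R_Y\to R_{Y'}),\qquad R_\emptyset:=0 .$$
The {\it carrier} of a nonzero monomial in $R_X$ is the least cone $\sigma$ such that $\hat\sigma$ contains its support. The monomials with carrier in $Y\setminus Y'$ form a basis of $R_{(Y,Y')}$. In a realization of $Y$, a choice of ray generators identifies $R_\Lambda$ with $\F(\Lambda)$ for all subfans $\Lambda$, compatibly with restriction.

The balls $|\hat\sigma|$ make $|\hat Y|$ a regular cell complex with face poset $Y\setminus\{o\}$. The Cohen--Macaulay property is topological [Mu]. Hence, if $Y$ is Cohen--Macaulay of dimension $n$, then $R_Y$ is a Cohen--Macaulay ring of dimension $n$.

For each cone put
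$$\delta_\sigma:=\Hilb R_{(\langle\sigma\rangle,\partial\sigma)}-p_\sigma .$$
Counting monomials by their carriers gives
$$\Hilb R_{(Y,Y')}=P(Y)-P(Y')+\sum_{\sigma\in Y\setminus Y'}\delta_\sigma .\leqno(1)$$

\head{1.3 Definition:} {\it A cone $\sigma$ is {\bf small} if $\Hilb R_{\langle\sigma\rangle}=P(\langle\sigma\rangle)$, that is, if the usual $h$-polynomial of $\hat\sigma$ equals $g_\sigma$.}

\head{1.4 Lemma:} {\it In any realization of a subcomplex containing $\sigma$, the cone $\sigma$ is small if and only if $K_\tau=0$ for all $o\ne\tau\le\sigma$. In particular, faces of small cones are small, and $\delta_\sigma=0$ for small $\sigma$.}

\head{Proof:} By 0.2, the difference $\Hilb R_{\langle\sigma\rangle}-P(\langle\sigma\rangle)$ is the Hilbert series of $\bigoplus_{o\ne\tau\le\sigma}{}_\tau\mathcal L(\langle\sigma\rangle)\otimes K_\tau$. All the first tensor factors are nonzero. This proves the first two assertions. If $\sigma$ is small, then $\F=\E$ on $\langle\sigma\rangle$, so (1), applied to the pair $(\langle\sigma\rangle,\partial\sigma)$, gives $\delta_\sigma=0$.\eop

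\section*{2. Nonnegativity}

Let $U\subset X$ be an upper order ideal containing all cones that are not small. Let $U_1,\dots,U_s$ be the connected components of $U$ with respect to comparability. We put
$$X_0:=X\setminus U,\qquad Y_i:=\bigcup_{\sigma\in U_i}\langle\sigma\rangle .$$
Each $U_i$ is an upper order ideal, and
$$Y_i\cap U=U_i,\qquad \st\sigma\subset Y_i\quad\hbox{for }\sigma\in U_i .\leqno(2)$$
For a sequence $\theta$ of linear forms in $S$ and a graded $S$-module $M$, we write $\overline M:=M/(\theta)M$.

\head{2.1 Theorem:} {\it Let $X$ be a Cohen--Macaulay cone complex of dimension $n$, with a triangulation and an ideal $U$ as above. Assume that each $Y_i$, taken by itself, is realizable. Then, for generic $\theta=(\theta_1,\dots,\theta_n)$,
$$h(X)\;\ge\;\Hilb\overline{R}_{X_0}\;\ge\;0 .$$
Moreover, $h(X)\ge h(X')$ for every Cohen--Macaulay subcomplex $X'$ of dimension $n$.}

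\medskip
We prove both assertions together by allowing $X'=\emptyset$, with $h(\emptyset)=0$. Put $M:=R_{(X,X')}$. Let $I_i\subset M$ be the submodule spanned by the monomials with carrier in $U_i\setminus X'$. For $\sigma\in X$ put
$$M_\sigma:=R_{(\st\sigma,\,\st'\sigma)} ,$$
where $\st'\sigma$ is the star of $\sigma$ in $X'$, understood to be empty if $\sigma\notin X'$. Restriction maps $M$ to $M_\sigma$. For every $\theta$ we therefore have graded maps
$$\varphi_i(\theta)\colon\ I_i\longrightarrow\bigoplus_{\sigma\in U_i}\overline{M}_\sigma .$$
The theorem rests on an estimate of their ranks.

\head{2.2 Proposition:} {\it If $Y_i$ is realizable, then for generic $\theta$
$$\Hilb\operatorname{im}\varphi_i(\theta)\;\ge\;(1-t)^n\sum_{\sigma\in U_i\setminus X'}\delta_\sigma .$$}

\head{Proof of 2.1:} Choose a system of parameters $\theta$ of $R_X$ for which 2.2 holds for all $i$ at once. This is possible because finitely many nonempty Zariski open conditions are imposed.

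Both $R_X$ and $R_{X'}$ are free over the polynomial ring in $\theta$, and hence so is $M$. By (1) and 1.4,
$$\Hilb\overline M=h(X)-h(X')+(1-t)^n\sum_{\sigma\in U\setminus X'}\delta_\sigma .\leqno(3)$$
Let $J$ be the image of $I_1\oplus\dots\oplus I_s$ in $\overline M$. Then $\overline M/J=\overline{R}_{(X_0,X_0\cap X')}$. Consider the restriction map
$$\overline M\longrightarrow\bigoplus_{i=1}^s\ \bigoplus_{\sigma\in U_i}\overline{M}_\sigma .$$
By (2), the star of a cone in $U_i$ contains no cone of $U_j$ for $j\ne i$. So $I_j$ is sent to the $j$-th block, and $J$ maps onto $\bigoplus_i\operatorname{im}\varphi_i(\theta)$. By 2.2, the series $\Hilb J$ is at least the last term of (3). Consequently
$$h(X)-h(X')\;\ge\;\Hilb\overline M-\Hilb J\;=\;\Hilb\overline{R}_{(X_0,X_0\cap X')}\;\ge\;0 .$$
\eop

\head{Proof of 2.2:} Let $\Omega$ be the Zariski open set of those $\theta$ which are a system of parameters of $R_{\st\sigma}$ for every $\sigma\in U_i$. We do not ask that $\theta$ be a system of parameters of $R_X$.

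\smallskip
{\it Semicontinuity.} Let $\theta\in\Omega$. By 0.1, the rings $R_{\st\sigma}$ and $R_{\st'\sigma}$ are free over the polynomial ring in $\theta$. Hence so is $M_\sigma$, and $\overline M_\sigma$ vanishes above degree $n$. With $N:=\bigoplus_{\sigma\in U_i}M_\sigma$, it follows that the dimension of $((\theta)N)^k$ is constant on $\Omega$. The rank of $\varphi_i(\theta)$ in degree $k$ is obtained by subtracting this constant from the rank of
$$I_i^k\oplus(N^{k-1})^n\longrightarrow N^k,\qquad (f,f_1,\dots,f_n)\longmapsto (f|_{\st\sigma})_\sigma+\sum_j\theta_jf_j .$$
The latter is a map between fixed finite-dimensional spaces, and it depends polynomially on $\theta$. So it suffices to prove the estimate at one point $\theta^0\in\Omega$.

\smallskip
{\it A special position.} Realize $Y_i$ as a fan in $V$. Its maximal cones have dimension $n$. Choose $n$ linear forms on $V$ which restrict to coordinates on the span of each maximal cone. They are elements of degree one of $\F(Y_i)=R_{Y_i}$. Let $\theta^0$ be any lift of them to $S$. These forms are coordinates on every maximal cone of the refinement, so $\theta^0\in\Omega$. On $Y_i$ they act through $A$, and thus they respect the decomposition 0.2.

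By 1.4 and (2), only cones $\sigma\in U_i$ can have $K_\sigma\ne0$. For $o\neq\sigma\in U_i$, let $C_\sigma$ be the module of sections of $\K_\sigma$ over $Y_i$ which vanish on $Y_i\cap X'$. Such a section is a compatible family of elements of the stalks at the cones $\tau\ge\sigma$, equal to zero for $\tau\in X'$. This description has two consequences.

First, the elements of $C_\sigma$ vanish on $Y_i\setminus U_i$ and on $Y_i\cap X'$. They are therefore combinations of monomials with carrier in $U_i\setminus X'$, and we may regard $C:=\bigoplus_\sigma C_\sigma$ as a subspace of $I_i$.

Second, restriction identifies $C_\sigma$ with the summand of $M_\sigma$ that belongs to $\K_\sigma$. Let $\pi_\sigma\colon M_\sigma\to C_\sigma$ be the $A$-linear projection. Since 0.2 is a decomposition of sheaves, the composition
$$C_\tau\longrightarrow M_\sigma\stackrel{\pi_\sigma}{\longrightarrow}C_\sigma$$
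is the identity for $\tau=\sigma$ and is zero otherwise.

It follows that $\varphi_i(\theta^0)$, followed by the reductions of the maps $\pi_\sigma$, sends $I_i$ onto $C/(\theta^0)C$. Each $C_\sigma$ is a graded direct summand of $M_\sigma$, so it is free over the polynomial ring in $\theta^0$. Hence
$$\Hilb\operatorname{im}\varphi_i(\theta^0)\ge(1-t)^n\Hilb C .$$
Finally, $C$ is the complement in $R_{(Y_i,Y_i\cap X')}$ of the relative sections of $\E$. As $\E$ is flabby, these have Hilbert series $P(Y_i)-P(Y_i\cap X')$. By (1), (2) and 1.4 we obtain $\Hilb C=\sum_{\sigma\in U_i\setminus X'}\delta_\sigma$.\eop

Statement (A) of the introduction is the following special case.

\head{2.3 Corollary:} {\it Let $X$ be a Cohen--Macaulay cone complex. Assume that $X$ is a union of subcomplexes, each isomorphic to a fan, any two of which have only simplicial cones in common. Then $h(X)\ge0$, and $h(X)\ge h(X')$ for every Cohen--Macaulay subcomplex $X'$ of the same dimension.}

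\head{Proof:} Use the triangulation 1.2, and let $U$ consist of the non-simplicial cones. Simplicial cones are not subdivided, so they are small. A cone of $U$ lies in exactly one of the given subcomplexes, and comparable cones of $U$ lie in the same one. Hence each $Y_i$ is contained in one of them, and is realizable.\eop

\section*{3. Complexes of Pyramidal Type}

The {\it corank} of a cone is the number of its rays minus its dimension. It is the dimension of the space of linear relations among the ray generators. A face $\tau\le\sigma$ has corank at most that of $\sigma$, with equality precisely if $\sigma$ is an iterated pyramid over $\tau$.

\head{3.1 Definition:} {\it A {\bf core} is a cone of corank at least $2$ all of whose proper faces have corank at most $1$. A cone complex is {\bf of pyramidal type} if each cone of corank at least $2$ is an iterated pyramid over a core.}

\medskip
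This is a condition on the individual cones. It holds for cones of corank at most $2$, and for iterated pyramids over cones whose proper faces are simplicial. So the complexes in statement (B) are of pyramidal type. There is no restriction on the number of cores, or on the pattern in which they share proper faces.

\head{3.2 Theorem:} {\it Let $X$ be a Cohen--Macaulay cone complex of pyramidal type. Then $h(X)\ge0$, and $h(X)\ge h(X')$ for every Cohen--Macaulay subcomplex $X'$ of the same dimension.}

\head{Proof:} We construct a triangulation to which 2.1 applies. Simplicial cones are not subdivided.

A cone of corank one is an iterated pyramid over a unique face $\gamma$ whose rays form a circuit. The signs in the linear relation divide these rays into two sets $B$ and $C$. They are the two minimal non-faces of $\partial\gamma$, so they do not depend on a realization. For each such $\gamma$, name them so that $b:=|B|\ge c:=|C|$. Let $\hat\gamma$ consist of the subsets of $B\cup C$ not containing $C$. This is a geometric triangulation in every realization, and its $h$-polynomial is $1+t+\dots+t^{c-1}$. The same polynomial is the part of degree $<(b+c-1)/2$ of
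$$(1-t)^{\dim\gamma}P(\partial\gamma)=\frac{(1-t^b)(1-t^c)}{1-t}.$$
Thus $\gamma$ is small. We triangulate an iterated pyramid over $\gamma$ by the join of $\hat\gamma$ with the simplex on the apices. Then all cones of corank at most one are small.

For a core $\tau$, let $\hat\tau$ be the join of $\widehat{\partial\tau}$ with a new interior ray. Extend this to the iterated pyramids over $\tau$ by joins. We have now defined a triangulation of $X$.

Let $U$ be the set of cones of corank at least $2$. An iterated pyramid over a core $\tau$ has no other core among its faces. So the components of $U$ are the sets $U_\tau:=X_{\ge\tau}$, where $\tau$ is a core. The sets of apices of the cones in $U_\tau$ form a simplicial complex $L_\tau$, and
$$\st\tau\cong\langle\tau\rangle\times L_\tau,\qquad \widehat{\st\tau}=\hat\tau*L_\tau .\leqno(4)$$
To realize this subcomplex, realize $\tau$ in a vector space and adjoin a new basis vector for each vertex of $L_\tau$. Now 2.1 applies.\eop

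We turn to unimodality. Call $X$ a {\it sphere} if the order complex of $X\setminus\{o\}$ is a Gorenstein* complex over $\mathbf F_2$. This includes all polyhedral decompositions of topological spheres into convex cells meeting in faces.

\head{3.3 Theorem:} {\it Let $X$ be a sphere of pyramidal type with $\dim X=n$. Let $r\ge0$ be an upper bound for the dimensions of its cores. Then
$$h_{k-1}(X)\le h_k(X)\qquad\hbox{for }\ 1\le k\le (n-r+1)/2 .$$}

The proof uses the Lefschetz theorem for simplicial spheres.

\head{3.4 Theorem} ([PP], [APP], [KX]; see also [Ad]): {\it Let $L$ be a Gorenstein* simplicial complex over $\mathbf F_2$ of dimension $m-1$. For $k\le(m+1)/2$, the quotient of $\R[L]$ by $m+1$ generic linear forms has dimension $h_k(L)-h_{k-1}(L)$ in degree $k$.}

\medskip
The real statement follows from the one in characteristic two. Indeed, the rank of a matrix of integer polynomials can only drop modulo $2$, while $h_k(L)-h_{k-1}(L)$ is always a lower bound for the dimension in question.

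\head{Proof of 3.3:} Use the triangulation from the proof of 3.2, and now let $\theta$ consist of $n+1$ generic linear forms. For a series $Q$, write $[Q]$ for the coefficient of $t^k$ in $(1-t)^{n+1}Q$. By 3.4 for $\hat X$, and by (1),
$$\dim\overline R_X^{\,k}=[\Hilb R_X]=h_k(X)-h_{k-1}(X)+\sum_{\sigma\in U}[\delta_\sigma].\leqno(5)$$

Fix a core $\tau$, and put $Z:=\st\tau\setminus U_\tau=\partial\tau\times L_\tau$. Let $I_\tau\subset R_X$ be spanned by the monomials with carrier in $U_\tau$. The cokernel of the map $I_\tau\to\overline R_{\st\tau}$ is $\overline R_Z$. We estimate the dimensions of its target and its cokernel.

The first $n$ forms of $\theta$ are a regular sequence on $R_{\st\tau}$, by 0.1. Hence
$$\dim\overline R_{\st\tau}^{\,k}\ge[\Hilb R_{\st\tau}].\leqno(6)$$

Next, $R_Z=R_{\partial\tau}\otimes\R[L_\tau]$. The complex $L_\tau$ has face poset $X_{\ge\tau}$, so it is Gorenstein* over $\mathbf F_2$ of dimension $m-1$, where $m:=n-\dim\tau$. Note that $k\le(m+1)/2$. Specialize $\dim\tau$ of the forms to the coordinates of a realization of $\tau$, and the other $m+1$ to generic forms in the variables of $L_\tau$. The proper faces of $\tau$ are small, so $R_{\partial\tau}=\E(\partial\tau)$. By 0.2 and 3.4, the Hilbert series of the specialized quotient of $R_Z$ agrees up to degree $k$ with
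$$g_\tau\cdot(1-t)h(L_\tau)=(1-t)^{n+1}P(\st\tau).$$
This equality comes from (4) and the invariance of $g$ under pyramids. The generic quotient is no larger than the specialized one. Therefore
$$\dim\overline R_Z^{\,k}\le[P(\st\tau)].\leqno(7)$$

By (6), (7) and (1), the map $I_\tau\to\overline R_{\st\tau}$ has rank at least $\sum_{\sigma\in U_\tau}[\delta_\sigma]$ in degree $k$. For any other core $\tau'$, the module $I_{\tau'}$ restricts to zero on $\st\tau$. So these ranks add, as in the proof of 2.1, and $\dim\overline R_X^{\,k}\ge\sum_{\sigma\in U}[\delta_\sigma]$. Comparison with (5) completes the proof.\eop

We finish by showing that 3.2 cannot be obtained from a realization of $X$, or from a sheaf over generic parameters.

\head{3.5 Example:} {\it For every $n\ge6$ there is a Cohen--Macaulay cone complex of dimension $n$, with all cones of corank at most $2$, which is not isomorphic to a fan.}

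\smallskip
Let $Y$ be the fan over the boundary of the 24-cell with vertices $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Its facets are octahedra. Each edge lies in three of them, and any two of these three share a triangle.

In any realization of $Y$, the cones over two octahedra with a common triangle span a space $W$ of dimension at most $5$. If $W$ contains two of the three cones around an edge, it contains two facets of the third, and hence the third. Passing from triangle to triangle across edges, we find that $W$ contains all of $Y$.

Now put $u=e_1$, $v=\frac12(1,1,1,1)$ and $w=\frac12(1,1,1,-1)$. No two of the six vertices $\pm u,\pm v,\pm w$ are orthogonal, whereas opposite vertices of an octahedral facet are. So this set of six meets every cell in a face. We may therefore adjoin the simplicial cone on these six rays, with its faces, and obtain a cone complex $Y'$. It is not isomorphic to a fan, since the six rays would have to be independent and to lie in $W$.

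Let $\tilde X$ be the product of $Y'$ with the Boolean lattice of rank $n$, and let $X$ consist of its cones of dimension at most $n$. Then $X$ is pure, contains $Y'$, and has only cones of corank $0$ or $2$. Let $\rho\in X$ have dimension less than $n$. One of the $n$ new rays is not in $\rho$, and joining with that ray contracts $\tilde X_{>\rho}$. So $X_{>\rho}$ is the face poset of the $(n-\dim\rho-1)$-skeleton of a contractible regular cell complex. Its reduced homology lies in the top degree, and $X$ is Cohen--Macaulay.

\head{3.6 Remark:} Let $\tau$ be the cone over an octahedron. For $n\ge6$, generic parameters span all linear forms in the variables $x_1,\dots,x_6$ of its rays. A stalk at $\tau$ of an intersection cohomology sheaf over these parameters would be a graded Cohen--Macaulay module $E$ over $T=\R[x_1,\dots,x_6]$, with Hilbert series $(1+2t)/(1-t)^4$ and a surjection onto
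$$R_{\partial\tau}=T/(x_1x_2,x_3x_4,x_5x_6).$$
No such module exists. Both Hilbert series begin with $1+6t+18t^2$, so the surjection is bijective up to degree two. The module $E$ is generated in degrees at most one, and hence by one element of degree zero. This element is killed by the three quadrics. So $E=R_{\partial\tau}$, which has the wrong dimension.

\head{3.7 Remark:} The proof of 2.1 uses that the restriction map is block diagonal with respect to the components $U_i$. Suppose that the closure of some component has no realization. Then the contributions of its cones still interact, and we do not know how to bound their joint rank. This is what separates 2.1 from nonnegativity for all Cohen--Macaulay cone complexes. In 3.3, the restriction on $k$ comes from the estimate (7), whose proof ends at the middle degree of $L_\tau$.

\section*{References}
\begin{description}\small
\item[{[Ad]}] K.~Adiprasito: {\it Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.
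\item[{[APP]}] K.~Adiprasito, S.~A.~Papadakis, V.~Petrotou: {\it Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.
\item[{[At]}] C.~A.~Athanasiadis: {\it On the M\"obius function of a lower Eulerian Cohen--Macaulay poset}, J. Algebraic Combin. {\bf 35} (2012), 373--388.
\item[{[Ba]}] M.~Bayer: {\it Equidecomposable and weakly neighborly polytopes}, Israel J. Math. {\bf 81} (1993), 301--320.
\item[{[BBFK]}] G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup: {\it Combinatorial intersection cohomology for fans}, T\^ohoku Math. J. {\bf 54} (2002), 1--41.
\item[{[BreLu]}] P.~Bressler, V.~Lunts: {\it Intersection cohomology on nonrational polytopes}, Compositio Math. {\bf 135} (2003), 245--278.
\item[{[Ch]}] C.~Chan: {\it Plane trees and $h$-vectors of shellable cubical complexes}, SIAM J. Discrete Math. {\bf 4} (1991), 568--574.
\item[{[Fi]}] K.-H.~Fieseler: {\it Combinatorial duality and intersection product}, arXiv preprint, June 2003.
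\item[{[Ka]}] K.~Karu: {\it Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. {\bf 157} (2004), 419--447.
\item[{[Kal]}] G.~Kalai: {\it Rigidity and the lower bound theorem I}, Invent. Math. {\bf 88} (1987), 125--151.
\item[{[KX]}] K.~Karu, E.~Xiao: {\it On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. {\bf 6} (2023), 1313--1330.
\item[{[Mu]}] J.~Munkres: {\it Topological results in combinatorics}, Michigan Math. J. {\bf 31} (1984), 113--128.
\item[{[MW]}] L.~Maxim, J.~Wood: {\it Signatures of complete fans}, arXiv:2612.44132.
\item[{[PP]}] S.~A.~Papadakis, V.~Petrotou: {\it The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.
\item[{[St$_1$]}] R.~Stanley: {\it Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. {\bf 11} (1987), 187--213.
\item[{[St$_2$]}] R.~Stanley: {\it Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. {\bf 5} (1992), 805--851.
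\end{description}
\end{document}
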